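\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,bottom=2cm,top=2cm]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ft}[1]{\widehat{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dens}{dens}

\begin{document}

\title[Elementary bounds for common tiles]{Elementary bounds for the diameter of common tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How short can the support of a function be if it tiles the line with $N$ different lattices of volume about $1$? Kolountzakis and Papageorgiou placed the answer between $N^{1-\epsilon}$ and $N/(\log N)^{0.086\ldots-o(1)}$, using Jensen's formula and theorems of Beurling, of Tenenbaum, and of Gilboa and Pinchasi. We give a short proof that needs only the uniqueness of Fourier series and Mertens' product estimate. It also improves both bounds, and shows that the answer is $N/(\log N)^{1-o(1)}$. Their linear lower bound in $\RR^d$ follows from the same argument.
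\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{0.5em}

\section{Introduction to the common tile problem}

Steinhaus asked for a planar set that tiles with every rotation of $\ZZ^2$. A more flexible problem arises when the set is replaced by a function and only finitely many lattices are prescribed. A function $f\in L^1(\RR^d)$ \emph{tiles} with a lattice $\Lambda$ if
$$
\sum_{\lambda\in\Lambda} f(x-\lambda)
$$
is constant almost everywhere, and it is a \emph{common tile} of several lattices if it tiles with each of them. Computing the Fourier coefficients of this periodic sum, with $\ft f(\xi)=\int f(x)e^{-2\pi i \xi\cdot x}\,dx$, gives the familiar criterion
\begin{equation}\label{criterion}
f \text{ tiles with } \Lambda \iff \ft f=0 \text{ on } \Lambda^*\setminus\{0\}.
\end{equation}
Here $\Lambda^*$ is the dual lattice. On the line, the lattice $\lambda\ZZ$, $\lambda>0$, has volume $\lambda$ and dual $\lambda^{-1}\ZZ$.

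By \eqref{criterion}, a convolution tiles with every lattice that one of its factors tiles with. So any $N$ lattices in $\RR$ with volumes in $[1,2]$ have a common tile supported in $[0,2N]$. Our concern is how much can be saved on this length.

We write $u\lesssim v$ for $u\le Cv$ with a constant $C>0$, and $u\asymp v$ for $u\lesssim v\lesssim u$.

\subsection{Previous results}

Kolountzakis and Wolff \cite{KW} proved that common tiles of $N$ lattices in $\RR^d$ of volume $1$, any two of which meet only at $0$, have support of diameter $\gtrsim_d N^{1/d}$. Lai \cite{Lai} recently showed that this order is attained for $d\ge2$. Kolountzakis and Papageorgiou \cite[Theorem 2.3]{KP} gave families of such lattices that force a diameter $\gtrsim_d N$. The measure of the support, for two lattices on the line, was studied by Etkind and Lev \cite{EL}.

The paper \cite{KP} contains several independent results. We regard as its main theorem the following two-sided estimate, whose proof is the deepest there.

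\begin{theorem}[{\cite[Theorem 2.11]{KP}}]\label{th:KP}
Let $\delta=0.086071\ldots$ be the Erd\H os--Tenenbaum constant.
\begin{enumerate}
\item[(a)] Some family of $N$ distinct lattices in $\RR$, of volume $\asymp1$, has a common tile of positive integral supported in an interval of length $N/(\log N)^{\delta-o(1)}$.
\item[(b)] For any $N$ distinct lattices in $\RR$ of volume $\asymp 1$ and any $\epsilon>0$, every common tile $f$ of positive integral has $\diam\supp f\gtrsim_\epsilon N^{1-\epsilon}$.
\end{enumerate}
\end{theorem}

The only earlier proof we know is the original one, reproduced in the survey \cite{K}. Part (a) combines the bound of Erd\H os \cite{E} and Tenenbaum \cite{T} for the density of integers with a divisor in $(N,2N]$ with Beurling's theorem \cite{B} on prescribing the zeros of a Fourier transform. Part (b) combines Jensen's formula with the theorem of Gilboa and Pinchasi \cite{GP} on unions of arithmetic progressions. The latter rests on the Bondy--Simonovits theorem on even cycles, random sampling and the divisor bound.

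\subsection{Structure of this paper}

We prove Theorem \ref{th:KP} without using or reproving any of these results.

In \S\ref{sec:lower} we prove (b), with $N/\log N$ in place of $N^{1-\epsilon}$ (Theorem \ref{th:lower}). There is no need to count the overlaps of the dual lattices, because one prime is enough to separate any two of them. A telescoping sum takes the place of Jensen's formula. The linear lower bound \cite[Theorem 2.3]{KP} is a by-product (Theorem \ref{th:linear}).

In \S\ref{sec:upper} we prove (a), with $1$ in place of $\delta$ (Theorem \ref{th:upper}). The tile is built from the coefficients of an explicit polynomial. We also use different lattices from those of \cite{KP}. They are chosen by the pigeonhole principle, in such a way that crude density estimates suffice.

From number theory we use only Mertens' estimate \cite[Theorem 429]{HW}
\begin{equation}\label{mertens}
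\prod_{p\le y}\Bigl(1-\frac1p\Bigr)\asymp\frac1{\log y}\qquad(y\ge2),
\end{equation}
where $p$ always denotes a prime. It implies that if $q$ has at most $m$ distinct prime factors, $m\ge2$, then
\begin{equation}\label{phi}
\frac{\varphi(q)}q=\prod_{p\mid q}\Bigl(1-\frac1p\Bigr)\gtrsim\frac1{\log m}.
\end{equation}
Indeed, \eqref{mertens} takes care of the primes $p\le m$, and the others contribute a factor of at least $(1-1/m)^m\ge1/4$.

\section{Lower bounds for the diameter of common tiles}\label{sec:lower}

\subsection{Removing one progression of zeros at a time}

The conclusion of the next lemma can also be obtained from Jensen's formula. The division step in our proof is a standard device in the factorization of splines; see, for instance, Ron \cite{R}.

\begin{lemma}\label{lm:peel}
Let $f\in L^1(\RR)$ be a non-zero complex function supported in an interval of length $L$. If $\ft f$ vanishes on pairwise disjoint progressions $\theta_j+h_j^{-1}\ZZ$, where $\theta_j\in\RR$, $h_j>0$, $j=1,\ldots,m$, then
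$$
L\ge h_1+\cdots+h_m.
$$
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. After translating $f$ and multiplying it by $e^{-2\pi i\theta_1x}$ we may assume that $\supp f\subseteq[0,L]$ and $\theta_1=0$. Write $h=h_1$. All Fourier coefficients of the periodic function $\sum_{n\in\ZZ}f(x-nh)$ vanish, so almost everywhere
$$
g(x):=\sum_{n\ge0}f(x-nh)=-\sum_{n\ge1}f(x+nh).
$$
The first sum is $0$ for $x<0$ and the second is $0$ for $x>L-h$. Both are locally finite, so $g$ is integrable and supported in $[0,L-h]$. Since $f(x)=g(x)-g(x-h)$, the function $g$ is non-zero (in particular $L>h$) and
$$
\ft f(\xi)=(1-e^{-2\pi i h\xi})\,\ft g(\xi).
$$
The first factor vanishes only on $h^{-1}\ZZ$, so $\ft g$ vanishes on the other progressions. By induction $L-h\ge h_2+\cdots+h_m$.
\end{proof}

\subsection{One prime for each pair of lattices}

We now find disjoint progressions inside the dual lattices. The idea of making sets of multiples disjoint by sieving, and then applying \eqref{mertens}, goes back to Erd\H os' work on primitive sequences \cite{E}. Here the primes are read off from the ratios of the volumes.

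\begin{theorem}\label{th:lower}
Let $N\ge2$ and $1\le\lambda_1<\cdots<\lambda_N$. Every non-zero common tile $f$ of the lattices $\lambda_1\ZZ,\ldots,\lambda_N\ZZ$ satisfies, with an absolute implied constant,
$$
\diam\supp f\gtrsim\frac N{\log N}.
$$
\end{theorem}

\begin{proof}
If $i<j$ then $\lambda_i/\lambda_j$ lies in $(0,1)$, so it is not an integer. Whenever it is rational, choose a prime $p_{ij}$ dividing its denominator in lowest terms. For each $j$ let $q_j$ be twice the product of the primes $p_{ij}$ so chosen. Then $q_j$ has at most $N$ prime factors. Put
$$
E_j=\{n/\lambda_j:\ n\in\ZZ,\ \gcd(n,q_j)=1\}.
$$
As $q_j$ is even we have $0\notin E_j$, so $\ft f$ vanishes on $E_j$.

The sets $E_j$ are pairwise disjoint. For if $n/\lambda_j\in E_j$ also belongs to $\lambda_i^{-1}\ZZ$ with $i<j$, then $n\lambda_i/\lambda_j$ is an integer. Since $n\ne0$, this makes $\lambda_i/\lambda_j$ rational and forces $p_{ij}\mid n$, contrary to $\gcd(n,q_j)=1$.

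Each $E_j$ consists of $\varphi(q_j)$ disjoint progressions of step $q_j/\lambda_j$. We may assume that $\supp f$ is bounded, and then Lemma \ref{lm:peel} gives
\begin{equation}\label{main-lb}
\diam\supp f\ge\sum_{j=1}^N\lambda_j\frac{\varphi(q_j)}{q_j}.
\end{equation}
By \eqref{phi} every term is $\gtrsim1/\log N$.
\end{proof}

After a dilation by a constant factor this gives Theorem \ref{th:KP}(b).

\subsection{Lattices with no relations}

If all the ratios $\lambda_i/\lambda_j$, $i\ne j$, are irrational then every $q_j$ equals $2$ and \eqref{main-lb} is linear in $N$. Projecting onto an axis, as is done in \cite{KP}, we recover \cite[Theorem 2.3]{KP}. The volumes have to vary when $d=1$, since $\ZZ$ is the only lattice of volume $1$ on the line.

\begin{theorem}\label{th:linear}
For $d\ge2$ and any $N$ there are $N$ lattices of volume $1$ in $\RR^d$ whose common tiles $f$ with $\int f\ne0$ all satisfy
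$$
\diam\supp f\ge N/2.
$$
Any two of the lattices meet only at $0$, and each has a fundamental box with sides at most $2$. For $d=1$ the same holds with volumes in $[1,2]$.
\end{theorem}

\begin{proof}
The numbers $\lambda_j=2^{j/N}$, $j=1,\ldots,N$, have irrational ratios. So \eqref{main-lb}, whose proof also covers $N=1$, settles the case $d=1$. For $d\ge2$ take
$$
\Lambda_j=\lambda_j\ZZ\times(\mu_j\ZZ)^{d-1},\qquad \mu_j=\lambda_j^{-1/(d-1)}.
$$
The $\mu_j$ also have irrational ratios, so these lattices have the stated geometric properties. The function $F(x)=\int_{\RR^{d-1}}f(x,y)\,dy$ satisfies $\ft F(\xi)=\ft f(\xi,0)$. Hence it is non-zero and tiles with every $\lambda_j\ZZ$, and $\diam\supp f\ge\diam\supp F\ge N/2$.
\end{proof}

\section{Common tiles with short support}\label{sec:upper}

For a finite non-empty set $A$ of positive integers, let $M(A)=\bigcup_{a\in A}a\ZZ$ be its set of multiples. All sets of integers whose density we take in this section are periodic.

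\subsection{A tile from a polynomial}

The remark after Theorem 2.3 of \cite{KP} builds a tile for two lattices on $\ZZ$ first and then turns it into a step function. We do the same for many lattices, using the usual encoding of a function on $\ZZ$ by a polynomial.

\begin{lemma}\label{lm:poly}
The lattices $a^{-1}\ZZ$, $a\in A$, have a real common tile of integral $1$ supported in $[0,\dens M(A)]$.
\end{lemma}

\begin{proof}
Let $q$ be the least common multiple of $A$ and $U=M(A)\cap\{1,\ldots,q-1\}$, so that $\dens M(A)=(|U|+1)/q$. Define
$$
P(z)=\prod_{u\in U}\bigl(z-e^{-2\pi iu/q}\bigr)=\sum_{n=0}^{|U|}c_nz^n,
\qquad
g=\sum_{n=0}^{|U|}c_n\one_{[n/q,\,(n+1)/q)}.
$$
Then $g$ has the required support, and it is real because $U=q-U$. We have
$$
\ft g(\xi)=P(e^{-2\pi i\xi/q})\,\ft{\one_{[0,1/q)}}(\xi).
$$
At a non-zero $\xi\in M(A)$ the second factor vanishes if $q\mid\xi$, and the first vanishes otherwise. So $g$ is a common tile. Finally we divide $g$ by $\int g=P(1)/q\ne0$.
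\end{proof}

\subsection{Integers with few multiples}

It remains to find integers of comparable size for which $\dens M(A)$ is far below the trivial bound $\sum_{a\in A}1/a$. As in \cite{E}, we sort the multiples by their number of prime factors. We give the elements of $A$ so many prime factors that a multiple is rare in either case: if it has a few more, and if it does not.

\begin{lemma}\label{lm:few}
Let $\epsilon>0$. For all large $N$ there is a non-empty set $A\subseteq\{1,\ldots,N\}$, contained in some interval $[X,2X)$, such that
$$
\dens M(A)\le\frac1{(\log N)^{1-\epsilon}}\sum_{a\in A}\frac1a.
$$
\end{lemma}

\begin{proof}
Fix an integer $r\ge3$ with $2/r<\epsilon$. Implied constants may depend on $r$. Put
$$
\ell=\log N,\qquad k=\lceil\ell^{2/r}\rceil,\qquad y=N^{1/k},
$$
and call a prime \emph{small} if it is at most $y$. Let $S_m$ be the set of products of $m$ distinct small primes, with $S_0=\{1\}$, and let $s_m=\sum_{b\in S_m}1/b$. Taking logarithms in \eqref{mertens} shows that $s_1\lesssim\log\ell$. Each element of $S_{m+1}$ is, in $m+1$ ways, a small prime times an element of $S_m$. Hence $(m+1)s_{m+1}\le s_1s_m$, and so
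\begin{equation}\label{sums}
s_0+\cdots+s_{r-1}\lesssim(\log\ell)^{r-1},
\qquad
s_{k+r}\le\Bigl(\frac{s_1}k\Bigr)^rs_k\lesssim\frac{(\log\ell)^r}{\ell^2}\,s_k.
\end{equation}

The set $S_k$ lies in $[1,N]$. It is non-empty for large $N$: with fewer than $k$ small primes, \eqref{mertens} and \eqref{phi} would give $\ell/k=\log y\lesssim\log k$, which is false. Cover $[1,N]$ by at most $2\ell$ intervals $[X,2X)$. For one of them the set $A=S_k\cap[X,2X)$ satisfies
$$
\sigma:=\sum_{a\in A}\frac1a\ge\frac{s_k}{2\ell}.
$$

The elements of $M(A)$ with at least $k+r$ distinct small prime factors are divisible by a member of $S_{k+r}$. By \eqref{sums} their density is at most
$$
s_{k+r}\lesssim\frac{(\log\ell)^r}\ell\,\sigma.
$$

For any other element of $M(A)$, the product of its distinct small prime factors is $ab$, for some coprime $a\in A$ and $b\in S_0\cup\cdots\cup S_{r-1}$. By the Chinese remainder theorem, \eqref{mertens} and \eqref{phi}, the integers for which this product equals a given $ab$ have density
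$$
\frac1{ab}\prod_{p\le y,\ p\nmid ab}\Bigl(1-\frac1p\Bigr)
\lesssim\frac1{ab}\cdot\frac{\log(k+r)}{\log y}
\lesssim\frac1{ab}\cdot\frac{k\log\ell}\ell.
$$
Summing over $a$ and $b$ with \eqref{sums}, and adding the first case, we get
$$
\dens M(A)\lesssim\frac{k(\log\ell)^r}\ell\,\sigma.
$$
This proves the lemma, since $k(\log\ell)^r=o(\ell^\epsilon)$.
\end{proof}

\subsection{Assembling the lattices}

Take $A$ and $X$ from Lemma \ref{lm:few}, let $g$ be the tile of Lemma \ref{lm:poly}, and write $\eta=(\log N)^{-1+\epsilon}$. Thus $g$ is supported in $[0,\eta|A|/X]$. If $\max A<t<2X$ then $g(x/t)$ is supported in $[0,2\eta|A|]$ and tiles with the lattices $(t/a)\ZZ$, $a\in A$, whose volumes lie in $[1,2]$.

Choose $m=\lceil N/|A|\rceil$ such values of $t$ with pairwise irrational ratios. The resulting $m|A|$ lattices are distinct, and $N\le m|A|\le2N$ because $|A|\le N$. The convolution of the $m$ functions $g(x/t)$ tiles with all of them, has positive integral, and is supported in $[0,2\eta m|A|]\subseteq[0,4\eta N]$. Keeping any $N$ of the lattices, we arrive at the following.

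\begin{theorem}\label{th:upper}
For every $\epsilon>0$ and all large $N$ there are $N$ distinct lattices in $\RR$, with volumes in $[1,2]$, that have a real common tile of positive integral supported in an interval of length
$$
\frac{4N}{(\log N)^{1-\epsilon}}.
$$
\end{theorem}

The choice $\epsilon=1/2$ already gives Theorem \ref{th:KP}(a), so the proof of Theorem \ref{th:KP} is complete.

\begin{remark}
The tiles constructed here may change sign. We do not settle Question 6 of \cite{KP}, which asks for a nonnegative tile in Theorem \ref{th:KP}(a).
\end{remark}

Let $D(N)$ be the infimum of $\diam\supp f$ over all families of $N$ distinct lattices in $\RR$ with volumes in $[1,2]$ and all their common tiles $f$ of positive integral. Theorems \ref{th:lower} and \ref{th:upper} together give
$$
D(N)=\frac N{(\log N)^{1-o(1)}}.
$$

\begin{question}
Is $D(N)\asymp N/\log N$?
\end{question}

\end{document}
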